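\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}\par\nopagebreak}

\begin{document}

\title{Magic Lines, Planes and Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a finite set spanning $\RP^d$, with a positive weight on each point.
We prove that the hyperplanes determined by $S$ all have the same weight if and only if $S$ is a direct sum of suitably weighted sets in general position and non-Fano configurations.
The case $d=2$, on which the proof depends, is Murty's conjecture on magic configurations, proved by Ackerman, Buchin, Knauer, Pinchasi and Rote.
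As a consequence we find all real-representable matroids whose circuits have a single size.
We also solve the problem for $k$-flats whenever $1\leqslant k\leqslant d-2$, over both $\mathbb{R}$ and $\mathbb{C}$, and the corresponding problems for circles and spheres.
\end{abstract}

\section{Introduction}

In 1971 Murty \cite{Mur71a} asked which finite sets in the plane can be given positive weights so that the weights on every determined line add up to one.
He called such configurations \emph{magic}.
Apart from collinear sets, he knew three kinds: the sets with no three points collinear, the near-pencils, and the seven-point non-Fano configuration.
His conjecture that there are no others was proved more than thirty-five years later by Ackerman, Buchin, Knauer, Pinchasi and Rote \cite{ABKPR08}, using Euler's formula and discharging.

The question belongs to a larger one.
A matroid is \emph{equicardinal} if its circuits all have the same size.
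By duality, a representable equicardinal matroid without coloops amounts to a set of points, with positive integer weights, whose \emph{hyperplanes} all have the same weight.
These objects were studied by Edmonds, Murty and Young \cite{EMY70} under the name of matroid designs.
Since matroid designs include all Steiner systems, a classification can be expected only in restricted classes.
Murty \cite{Mur71b} gave one for binary matroids.
Over the real numbers, the theorem of \cite{ABKPR08} supplies the answer in dimension two, and to our knowledge no classification was known in any higher dimension.

In Section \ref{sec-hyperplanes} we settle the real problem in every dimension.
New examples do appear in space, such as two skew lines with equally many points of weight one.
We show, however, that each example splits into independent pieces, and that each piece is either in general position or a non-Fano configuration (Theorem \ref{thm-main}).
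The method is projection from points of the set, which was used for incidence problems in space by Motzkin \cite{Mot51}.
Weights suit this method well, because points that fall together under a projection can pool their weights.
The central step, in Section \ref{sec-planes}, shows that the non-Fano configuration has only the trivial magic lifting to three-space.

In Section \ref{sec-complex} we require equal weights on the $k$-flats instead, where $1\leqslant k\leqslant d-2$.
Here we can work over the complex numbers.
Murty's conjecture is false in the complex plane, since the nine inflection points of a smooth cubic have three points on each of their lines.
Kelly \cite{Kel86} proved that complex sets without a two-point line are confined to a plane.
We prove a similar statement for magic configurations: outside the plane, the only ones with three collinear points are cones over planar Steiner triple systems.
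The case of complex hyperplanes is not settled here.

\section{Lines Determined by Weighted Points in $\RP^2$}
\label{sec-lines}

This section fixes the notation, which applies over both $\mathbb{R}$ and $\mathbb{C}$, and extracts from the planar theorem the facts that will be needed in space.

Let $S$ be a finite set spanning a projective space of dimension $d$.
We represent its points by vectors in a $(d+1)$-dimensional vector space $V$.
For $X\subseteq S$, let $\spn{X}$ be the linear span of $X$, and call its dimension the \emph{rank} of $X$.
A \emph{flat} of $S$ is a set of the form $S\cap\spn{X}$, and a \emph{$k$-flat} is a flat of rank $k+1$.
The lines, planes and hyperplanes of $S$ are its $1$-flats, $2$-flats and $(d-1)$-flats.
A line is \emph{ordinary} if it has exactly two points.
When a subset of $S$ is regarded as a configuration in its own right, its ambient space is its own span.

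Each point $p$ has a real weight $w(p)>0$, and $w(X)=\sum_{p\in X}w(p)$.

\begin{defn}
The weighted set $S$ is \emph{$k$-magic} if all of its $k$-flats have the same weight.
It is \emph{magic} if all of its hyperplanes $H$ have the same weight, and in that case $c=w(S\setminus H)$ is its \emph{deficiency}.
\end{defn}

A single point is magic, its only hyperplane being empty, and its deficiency is its weight.

\begin{defn}
Let $F\neq S$ be a flat.
The \emph{projection} $S/F$ is the image of $S\setminus F$ in the projective space of $V/\spn{F}$.
The \emph{fibre} of a point of $S/F$ is the set of points mapped to it, and its weight is the weight of its fibre.
\end{defn}

\begin{lem}
\label{lem-projection}
If $S$ is $k$-magic and $F$ is a flat of rank $f\leqslant k$, then $S/F$ is $(k-f)$-magic.
If $S$ is magic, then every projection of $S$ is magic with the same deficiency.
\end{lem}
\begin{proof}
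The flats of $S/F$ are the images of the flats of $S$ that contain $F$.
Passing to the image lowers the rank by $f$ and the weight by $w(F)$.
\end{proof}

We call $S$ the \emph{direct sum} of the nonempty sets $S_1,\ldots,S_t$ if it is their union and $V=\spn{S_1}\oplus\cdots\oplus\spn{S_t}$.
If there is no such decomposition with $t\geqslant2$, then $S$ is \emph{irreducible}.

\begin{lem}
\label{lem-sum}
A direct sum is magic with deficiency $c$ if and only if every summand is magic with deficiency $c$.
\end{lem}
\begin{proof}
A set $X$ is a flat exactly when each $X\cap S_i$ is a flat of $S_i$, and the rank of $X$ is the sum of the ranks of these parts.
A hyperplane therefore consists of a hyperplane of one summand together with all the other summands.
\end{proof}

There are two basic examples with deficiency $c$.

\begin{itemize}
\item A set of $m$ points of rank $r$ is in \emph{general position} if every $r$ of its points are independent.
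Its hyperplanes are its subsets of size $r-1$.
Comparing two that differ in one point, we see that the set is magic with deficiency $c$ exactly when every weight is $c/(m-r+1)$.

\item A \emph{non-Fano configuration} consists of four coplanar points with no three collinear, called its \emph{vertices}, and the three \emph{diagonal points} in which opposite sides of this quadrangle meet.
Every two diagonal points form an ordinary line, and every two vertices form a line with one diagonal point.
It follows that the set is magic with deficiency $c$ exactly when the vertices have weight $c/6$ and the diagonal points have weight $c/3$.
\end{itemize}

A \emph{near-pencil} is the direct sum of a line having at least three points and a single point, its \emph{apex}.
The following is the theorem of Ackerman, Buchin, Knauer, Pinchasi and Rote \cite{ABKPR08}.

\begin{thm}
\label{thm-plane}
A magic set spanning $\RP^2$ is in general position, or is a near-pencil, or is a non-Fano configuration.
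\end{thm}

\begin{lem}
\label{lem-local}
Let $z$ be a point of a magic set that spans $\RP^2$ and has deficiency $6$.
\begin{enumerate}
\item[(a)] If $z$ is on exactly four lines, then $w(z)\in\{2,6\}$.
\item[(b)] If $z$ is on exactly three lines, then either $w(z)\in\{3,6\}$ and these lines are ordinary, or $w(z)=1$ and each of them has exactly two further points, of weights $1$ and $2$.
\end{enumerate}
\end{lem}
\begin{proof}
Among $m$ points in general position, each has weight $6/(m-2)$ and is on $m-1$ lines, all ordinary.
The apex of a near-pencil has weight $6$ and is on ordinary lines only, while each other point is on just two lines.
In a non-Fano configuration, a diagonal point has weight $2$ and is on four lines.
A vertex has weight $1$ and is on three lines, each containing another vertex and a diagonal point.
By Theorem \ref{thm-plane} there are no other possibilities.
\end{proof}

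\section{Planes Determined by Weighted Points in $\RP^3$}
\label{sec-planes}

The planes through two points $p$ and $q$ are visible in both $S/p$ and $S/q$.
Comparing the two projections ties the weight of $q$ to that of $p$.

\begin{lem}
\label{lem-lift}
Let $S$ be a magic set spanning $\RP^3$, and suppose that $S/p$ is a non-Fano configuration for some $p\in S$.
Then $S\setminus\{p\}$ lies in a plane.
\end{lem}
\begin{proof}
Scale the weights so that the deficiency is $6$.
Let $R_1,\ldots,R_4$ be the fibres of the vertices of $S/p$.
For $i\neq j$, let $A_{ij}$ be the fibre of the diagonal point on the line through the $i$th and $j$th vertices.
Thus $A_{12}=A_{34}$, $A_{13}=A_{24}$ and $A_{14}=A_{23}$.
By Lemma \ref{lem-projection}, $w(R_i)=1$ and $w(A_{ij})=2$.

Let $q$ belong to one of these seven fibres, say $X$, and let $z_q$ be the image of $p$ in $S/q$.
The line $pq$ is $X\cup\{p\}$, so
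\begin{equation}
\label{eqn-weight}
w(z_q)=w(X)+w(p)-w(q).
\end{equation}
The lines of $S/q$ through $z_q$ correspond to the planes of $S$ through $pq$, and hence to the lines of $S/p$ through the image of $q$.
There are three of them if $X$ is some $R_i$, and four otherwise.
Thus Lemma \ref{lem-local} applies to $z_q$.

Suppose that $q\in R_i$ and $j\neq i$.
The plane $\{p\}\cup R_i\cup R_j\cup A_{ij}$ projects from $q$ to a line through $z_q$.
The other points of that line correspond to the lines joining $q$ to $R_j\cup A_{ij}$.
None of these joining lines passes through $p$, so each contains at most one point of $R_j$ and at most one point of $A_{ij}$.

\case{Case 1: $w(p)>1$.}

For every $q\in R_i$ we have $w(q)\leqslant1$, and (\ref{eqn-weight}) gives $w(z_q)>1$.
By Lemma \ref{lem-local}(b), all of $R_j\cup A_{ij}$ lies on one line through $q$.
As $i$ and $j$ are arbitrary, every fibre is a single point.
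Write $R_i=\{r_i\}$. Then the point of $A_{ij}$ lies on the line $r_ir_j$.
In particular the lines $r_1r_2$ and $r_3r_4$ meet.
The plane that they span contains all four points $r_i$, and so contains the remaining three points of $S\setminus\{p\}$.

\case{Case 2: $w(p)\leqslant1$.}

Now (\ref{eqn-weight}) gives $w(z_q)<w(X)+1$ for every $q\neq p$.
By Lemma \ref{lem-local}, $w(z_q)=w(X)$, that is, $w(q)=w(p)$.
Hence for some positive integer $m$ every point has weight $1/m$, with $|R_i|=m$ and $|A_{ij}|=2m$.

Take $q\in R_i$.
Since $w(z_q)=1$, the set $R_j\cup A_{ij}$ lies on two lines through $q$, which cut it into parts of weights $1$ and $2$.
Each line contains at most one point of $A_{ij}$, so $m=1$.
Write $R_i=\{r_i\}$ again.
The part of weight $2$ must consist of $r_j$ and a point of $A_{ij}$.
Thus every line $r_ir_j$ meets $A_{ij}$.

The points $r_1,r_2,r_3$ are not collinear, because their images in $S/p$ are not.
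Their plane meets each of the disjoint fibres $A_{12}$, $A_{13}$ and $A_{23}$, so its weight is at least $6$.
But $w(S)=11$, and every plane has weight $11-6=5$.
This case therefore does not occur.
\end{proof}

\section{Hyperplanes Determined by Weighted Points in $\RP^d$}
\label{sec-hyperplanes}

We first extend Lemma \ref{lem-lift} to projections from a flat of any rank.

\begin{lem}
\label{lem-split}
Let $S$ be a magic set spanning $\RP^d$, and let $F$ be a nonempty flat such that $S/F$ is a non-Fano configuration.
Then $S$ is the direct sum of $F$ and $S\setminus F$.
\end{lem}
\begin{proof}
Put $U=\spn{S\setminus F}$, and choose a basis $B\subseteq F$ of $\spn{F}$.
For $b\in B$, let $G_b$ be the flat spanned by $B\setminus\{b\}$.
The set $S/G_b$ is magic and spans a three-dimensional projective space.
One of its points, $p$, has fibre $F\setminus G_b$, and its projection from $p$ is $S/F$.
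By Lemma \ref{lem-lift}, the other points of $S/G_b$ lie in a plane.
This plane misses $p$, since $S/G_b$ spans.
In other words,
\[
U\cap\spn{F}\subseteq\spn{B\setminus\{b\}}.
\]
This holds for every $b\in B$, so $U\cap\spn{F}=0$.
\end{proof}

The next lemma, which does not involve weights, finds a planar projection that keeps both irreducibility and a failure of general position.

\begin{lem}
\label{lem-detect}
Let $S$ be an irreducible set of rank $r\geqslant3$ that is not in general position.
There is a flat $F$ of rank $r-3$ such that some line of $S/F$ contains at least three points and misses at least two.
\end{lem}
\begin{proof}
Some $r$ points of $S$ are dependent, so some hyperplane $H$ has at least $r$ points.
Choose a basis $B\subseteq H$ of $\spn{H}$ and a point $q\in S\setminus H$.
Say that a point \emph{involves} $e\in B$ if its $e$-coordinate in the basis $B\cup\{q\}$ is nonzero.
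Let $Z$ be the set of those $e\in B$ that are involved in some point of $H\setminus B$.
Since $|B|=r-1$, the set $Z$ is not empty.

All points of $Z\cup(H\setminus B)$ lie in $\spn{Z}$.
If no point outside $H$ involved an element of $Z$, then the remaining points would lie in the complementary subspace $\spn{(B\setminus Z)\cup\{q\}}$, contrary to irreducibility.
Hence there are $e\in Z$, $q'\in S\setminus H$ and $y\in H\setminus B$ such that both $q'$ and $y$ involve $e$.
As $y$ and $e$ are distinct points, $y$ also involves some $e'\in B\setminus\{e\}$.

Let $F$ be the flat spanned by $B\setminus\{e,e'\}$.
In the basis $e,e',q$ of $V/\spn{F}$, the points $e,e',y,q,q'$ become
\[
(1,0,0),\quad(0,1,0),\quad(\alpha,\beta,0),\quad(0,0,1),\quad(\gamma,\delta,1),
\]
where $\alpha\beta\gamma\neq0$.
The first three are distinct points of a line, and the last two are distinct points off it.
\end{proof}

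\begin{thm}
\label{thm-main}
A finite weighted set spanning $\RP^d$ is magic with deficiency $c$ if and only if it is a direct sum of one or more sets of the following kinds:
\begin{enumerate}
\item[(i)] $m$ points of rank $r$ in general position, where $m\geqslant r\geqslant1$, each of weight $c/(m-r+1)$;
\item[(ii)] a non-Fano configuration with vertices of weight $c/6$ and diagonal points of weight $c/3$.
\end{enumerate}
\end{thm}
\begin{proof}
All such sums are magic, by Lemma \ref{lem-sum}.
For the converse, the same lemma allows us to assume that $S$ is irreducible.
The weights were determined in Section \ref{sec-lines}, so it is enough to show that if $S$ is not in general position, then it is a non-Fano configuration.

A set of rank at most two is always in general position.
Thus Lemma \ref{lem-detect} applies, and gives a planar projection $S/F$ that is neither in general position nor a near-pencil.
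This projection is magic, so it is a non-Fano configuration by Theorem \ref{thm-plane}.
Since $S$ is irreducible, Lemma \ref{lem-split} shows that $F$ is empty.
Hence $S=S/F$.
\end{proof}

\subsection{Equal Weights and Equicardinal Matroids}

The weights on a non-Fano configuration are unequal.
Taking every weight to be one in Theorem \ref{thm-main} therefore gives the following.

\begin{cor}
The hyperplanes determined by a finite set spanning $\RP^d$ all have the same number of points if and only if the set is a direct sum of sets in general position, each with the same difference between its size and its rank.
In $\RP^3$ this means that no four points are coplanar, or that the points are divided equally between two skew lines.
\end{cor}

The next corollary is the real counterpart of Murty's theorem on binary matroids \cite{Mur71b}.
We use the terminology of \cite{Oxl11}.
Every circuit lies in one component, so it suffices to consider connected matroids.

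\begin{cor}
Let $M$ be a connected real-representable matroid with at least two elements.
All circuits of $M$ have the same size if and only if, for some integer $s\geqslant1$, the matroid $M$ is obtained either
\begin{enumerate}
\item[(i)] from a uniform matroid, by replacing every element with $s$ elements in series, or
\item[(ii)] from the dual of the non-Fano matroid, by replacing each of the four vertices with $s$ elements in series and each of the three diagonal points with $2s$ elements in series.
\end{enumerate}
\end{cor}
\begin{proof}
The dual $M^*$ is connected, loopless and real-representable.
Represent each of its parallel classes by a point whose weight is the size of the class.
The resulting set $S$ is irreducible.
The circuits of $M$ are the complements of the hyperplanes of $M^*$, so they all have size $c$ exactly when $S$ is magic with deficiency $c$.
Now apply Theorem \ref{thm-main}.
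Duality preserves uniformity and turns parallel classes into series classes.
\end{proof}

\subsection{Circles and Spheres}

In this subsection a \emph{sphere} in $\mathbb{R}^d$ is a hypersphere or an affine hyperplane, and straight lines count as circles.
A sphere is \emph{determined} by $S$ if it is the only sphere through some $d+1$ points of $S$.

\begin{cor}
Let $S$ be a weighted set of $n$ points in $\mathbb{R}^d$, where $d\geqslant2$, not all on one sphere.
The determined spheres all have the same weight if and only if the stereographic image of $S$ in $\mathbb{R}^{d+1}$ is a direct sum of sets as in Theorem \ref{thm-main}(i), with a common value of $c$.

Up to scaling, the possibilities for $d=2$ are:
\begin{itemize}
\item no four points are on a circle, and all weights are $1$;
\item $n-1$ points of weight $1$ are on a circle, and the other has weight $n-3$.
\end{itemize}
For $d=3$ they are:
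\begin{itemize}
\item no five points are on a sphere, and all weights are $1$;
\item $n-1$ points of weight $1$ are on a sphere, no four of them on a circle, and the other has weight $n-4$;
\item $n-2$ points of weight $1$ are on a circle, and the other two have weight $n-4$.
\end{itemize}
\end{cor}
\begin{proof}
The image of $S$ has rank $d+2$, and its hyperplanes correspond to the spheres determined by $S$.
It lies on the unit sphere, so no three of its points are collinear.
This rules out non-Fano summands, and irreducible summands of rank two.
When $d\leqslant3$, there is consequently at most one irreducible summand with more than one point.
The lists record the possible ranks of that summand.
\end{proof}

\section{Lines and Flats Determined by Weighted Points in $\CP^d$}
\label{sec-complex}

Theorem \ref{thm-plane} is not available over $\mathbb{C}$.
In its place we use an inequality for inner products.

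\subsection{An Inequality for Inner Products}

The following normalization is due to Barthe \cite{Bar98} and Forster \cite{For02}.
We include a proof of the complex form needed here.

\begin{lem}
\label{lem-isotropic}
Let $v_1,\ldots,v_n$ be nonzero vectors in $\mathbb{C}^r$.
Suppose that, for $0<j<r$, every subspace of dimension $j$ contains fewer than $jn/r$ of them.
After an invertible linear change of coordinates, the unit vectors $u_i=v_i/\|v_i\|$ satisfy
\[
\sum_{i=1}^n u_iu_i^*=\frac{n}{r}\,I.
\]
\end{lem}
\begin{proof}
Consider $\Phi(G)=\sum_i\log(v_i^*Gv_i)$ on the positive definite Hermitian matrices of determinant one.
We claim that the sets $\{\Phi\leqslant C\}$ are bounded, and hence compact.

Otherwise, take a sequence in one of them whose norms tend to infinity.
Write the eigenvalues as $e^{\lambda_1}\geqslant\cdots\geqslant e^{\lambda_r}$, so that $\sum_j\lambda_j=0$ and $\lambda_1-\lambda_r\to\infty$.
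After passing to a subsequence, the corresponding orthonormal eigenbases converge to a basis $f_1,\ldots,f_r$.
Let $n_j$ count the vectors $v_i$ whose first nonzero coordinate in this basis is the $j$th, and put $N_j=n_1+\cdots+n_j$.
The hypothesis, applied to the span of $f_{j+1},\ldots,f_r$, gives $N_j>jn/r$ for $0<j<r$.
Along the subsequence,
\[
\Phi(G)\geqslant\sum_{j=1}^r n_j\lambda_j-O(1)
=\sum_{j=1}^{r-1}\Bigl(N_j-\frac{jn}{r}\Bigr)(\lambda_j-\lambda_{j+1})-O(1).
\]
The right side tends to infinity, which proves the claim.

Thus $\Phi$ has a minimum, and we may change coordinates so that it occurs at $I$.
Differentiating $\Phi(e^{sX})$ at $s=0$ gives $\sum_iu_i^*Xu_i=0$ for every Hermitian $X$ of trace zero.
Hence $\sum_iu_iu_i^*$ is a scalar matrix, and its trace is $n$.
\end{proof}

Suppose that a set $S$ of $n$ points and rank $r$ has been put in this position.
Write $t(p,q)=|u_p^*u_q|^2$.
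All sums below are over ordered pairs.
For $X\subseteq S$, the matrix $T=\sum_{p\in X}u_pu_p^*$ has trace $|X|$, and $T^2$ has trace $\sum_{p,q\in X}t(p,q)$.
Taking $X=S$ gives
\begin{equation}
\label{eqn-total}
\sum_{p,q\in S}t(p,q)=\frac{n^2}{r}.
\end{equation}
If $X$ has rank at most $j$, then $T$ has at most $j$ nonzero eigenvalues, and the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eqn-subset}
\sum_{p,q\in X}t(p,q)\geqslant\frac{|X|^2}{j}.
\end{equation}
In particular, for a line $l$ with $m$ points,
\begin{equation}
\label{eqn-line}
\sum_{\substack{p,q\in l\\p\neq q}}t(p,q)\geqslant\frac{m(m-2)}{2}\geqslant
\begin{cases}
\frac14m(m-1)&\text{if }m\geqslant3,\\[2pt]
\frac13m(m-1)&\text{if }m\geqslant4.
\end{cases}
\end{equation}

The comparison of (\ref{eqn-total}) with (\ref{eqn-line}) is the method of de Borbon and Panov \cite{BP} and of Kroeker and Lund \cite{KL26}, and it is closely related to the rank bounds of Dvir, Saraf and Wigderson \cite{DSW14}.
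Lemma \ref{lem-steiner} and part (a) of Lemma \ref{lem-ordinary} are direct applications of it. See also \cite{BDSW19} in connection with the latter.
Part (b) has to allow for quadratically many ordinary lines, and for this we also apply (\ref{eqn-subset}) to the set of their endpoints.

\begin{lem}
\label{lem-steiner}
Let $S$ be a set of $n$ points spanning $\CP^2$ in which every line has exactly $m\geqslant3$ points.
Then $m=3$, every point is on at least three lines, and $n\geqslant7$.
\end{lem}
\begin{proof}
Each point misses some line, and so lies on at least $m$ lines.
Hence $n\geqslant1+m(m-1)\geqslant7$.
In particular $1<n/3$ and $m<2n/3$, so Lemma \ref{lem-isotropic} applies.
If $m\geqslant4$, then (\ref{eqn-total}) and (\ref{eqn-line}) give $n^2/3\geqslant n+n(n-1)/3$, which is false.
\end{proof}

\begin{lem}
\label{lem-ordinary}
Let $S$ be a set of $n$ points spanning $\CP^3$.
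\begin{enumerate}
\item[(a)] If every ordinary line contains the point $p\in S$, then $S\setminus\{p\}$ lies in a plane.
\item[(b)] If $A\subseteq S$, and two points of $S$ form an ordinary line exactly when both belong to $A$, then $A=S$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that the conclusion fails.
We first verify the hypothesis of Lemma \ref{lem-isotropic}.
Let $X$ be any plane of $S$.

In (a), the set $S\setminus\{p\}$ spans, so there is a point $q\neq p$ outside $X$.
At most one ordinary line passes through $q$.

In (b), choose $x\in S\setminus A$.
If $x\notin X$, put $q=x$.
Otherwise, join $x$ to a point outside $X$.
This line is not ordinary, so it has at least two points outside $X$, and they are not both in $A$.
Let $q$ be one that is not in $A$.
Either way, $q$ lies outside $X$ and on no ordinary line.

In both parts, then, at least $|X|-1$ of the lines joining $q$ to $X$ contain a third point.
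These third points are distinct and lie outside $X\cup\{q\}$, whence $n\geqslant2|X|\geqslant6$.
Every line is properly contained in a plane, so it has fewer than $n/2$ points.
Also $1<n/4$.
Thus Lemma \ref{lem-isotropic} applies with $r=4$.

In (a), at most $2(n-1)$ ordered pairs lie on ordinary lines.
By (\ref{eqn-total}) and (\ref{eqn-line}),
\[
\frac{n^2}{4}\geqslant n+\frac{n(n-1)-2(n-1)}{4}=\frac{n^2+n+2}{4},
\]
a contradiction.

In (b), let $a=|A|$ and $b=n-a>0$.
The ordered pairs of points fall into three classes: those in $A\times A$, the $b$ pairs $(q,q)$ with $q\notin A$, and the $n^2-a^2-b$ pairs of distinct points on lines that are not ordinary.
Using (\ref{eqn-subset}) for the first class and (\ref{eqn-line}) for the third,
\[
\frac{n^2}{4}\geqslant\frac{a^2}{4}+b+\frac{n^2-a^2-b}{4}=\frac{n^2+3b}{4},
\]
again a contradiction.
\end{proof}

\subsection{Flats of Codimension At Least Two}

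\begin{thm}
\label{thm-flats}
Let $1\leqslant k\leqslant d-2$.
A finite weighted set $S$ spanning $\CP^d$ is $k$-magic if and only if, after scaling the weights, one of the following holds.
\begin{enumerate}
\item[(I)] All weights are $1$, and every $k$-flat has exactly $k+1$ points.
\item[(II)] $d=k+2$, and $S$ is the direct sum of a point of weight $2$ and a set $W$ of points of weight $1$.
Every $(k-1)$-flat of $W$ has exactly $k$ points, and every $k$-flat of $W$ has exactly $k+2$ points.
\end{enumerate}
\end{thm}

In (II), the $k$-flats of $W$ are the blocks of a Steiner system $S(k+1,k+2,|W|)$.
This does happen for $k=1$, with $W$ the nine inflection points of a smooth cubic.

\begin{proof}[Proof of Theorem \ref{thm-flats} for $k=1$]
For any $k$, the $k$-flats have weight $k+1$ in (I) and $k+2$ in (II), so only the converse needs proof.

Scale the weights so that every line has weight $1$.
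Choose a generic linear map $V\to\mathbb{C}^4$.
It takes each subset of $S$ of rank $j$ to a set of rank $\min(j,4)$.
Thus it preserves distinctness, lines and coplanarity, and Lemma \ref{lem-ordinary} holds for $S$ itself.

\case{Case 1: Some point $p$ has $w(p)>\frac12$.}

Every other point is on a line with $p$, so its weight is less than $\frac12$.
Hence every ordinary line contains $p$.
By Lemma \ref{lem-ordinary}(a), $W=S\setminus\{p\}$ is a plane and $d=3$.
The lines through $p$ are now ordinary, so all points of $W$ have the same weight $1-w(p)<\frac12$.
The lines of $W$ therefore have a common size $m\geqslant3$, and $m=3$ by Lemma \ref{lem-steiner}.
The weights are $\frac13$ on $W$ and $\frac23$ at $p$, which is (II).

\case{Case 2: Every weight is at most $\frac12$.}

Let $A$ be the set of points of weight $\frac12$.
Two points form an ordinary line exactly when their weights add up to $1$, that is, when both are in $A$.
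By Lemma \ref{lem-ordinary}(b), $A=S$, which is (I).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flats} for $k\geqslant2$]
We use induction on $k$.
For each $p\in S$, the projection $S/p$ is $(k-1)$-magic and spans $\CP^{d-1}$.
It is therefore of type (I) or (II), with $k-1$ in place of $k$.

\case{Case 1: Every projection $S/p$ is of type (I).}

For each $p$, the fibres of $S/p$ have equal weights, so the lines through $p$ have equal weights.
Given two lines of $S$, some line of $S$ shares a point with each of them.
Hence $S$ is $1$-magic.
Since $d\geqslant4$, the result for $k=1$ shows that the weights are equal and every line is ordinary.
Thus all fibres of $S/p$ are single points, and every $k$-flat through $p$ has exactly $k$ further points.
This is (I).

\case{Case 2: Some projection $S/p$ is of type (II).}

Here $d=k+2$ and $S=W\cup l$, where $W$ is a hyperplane, $l$ is a line, and $W\cap l=\{p\}$.

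We claim that $l$ is ordinary.
Suppose not, and take $y\in W\setminus\{p\}$ and $q\in l\setminus\{p\}$.
The set $S/y$ is the union of the hyperplane $W/y$ and an injective image of $l$.
In it, the image of $q$ is on exactly one line with more than two points.
But a set of type (I) or (II) has such a line only if it is a cone over a planar triple system.
In that case, by Lemma \ref{lem-steiner}, a point on one such line is on at least three.
This proves the claim.

So $l=\{p,q\}$, and $S$ is the direct sum of $\{q\}$ and $W$.
The $k$-flats of $S$ are the $k$-flats of $W$ and the unions of $\{q\}$ with the $(k-1)$-flats of $W$.
Hence $W$, which spans a projective space of dimension $k+1$, is both $k$-magic and $(k-1)$-magic.
By induction it is of type (I) or (II) for the parameter $k-1$.

Suppose that $W$ is of type (II).
After scaling, it is the direct sum of a point $q'$ of weight $2$ and a set $W'$ of points of weight $1$.
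The $(k-2)$-flats of $W'$ have $k-1$ points, and its $(k-1)$-flats have $k+1$ points.
Adding $q'$ to one of the latter shows that the $k$-flats of $S$ have weight $k+3$.
As $W'$ is itself a $k$-flat, $|W'|=k+3$.
Projecting $W'$ from $k-2$ of its points now gives five points spanning a plane, with three on every line.
This contradicts Lemma \ref{lem-steiner}.

Therefore $W$ is of type (I).
After scaling, its weights are $1$ and its $(k-1)$-flats have $k$ points.
Its $k$-flats have a common size, say $k-1+m$ with $m\geqslant2$.
Projecting $W$ from $k-1$ of its points gives a set spanning a plane with $m$ points on every line, so $m\in\{2,3\}$ by Lemma \ref{lem-steiner}.
Comparing the two kinds of $k$-flat of $S$ gives $w(q)=m-1$.
Thus $S$ is of type (I) if $m=2$, and of type (II) if $m=3$.
\end{proof}

\begin{cor}
\label{cor-real}
Let $1\leqslant k\leqslant d-2$.
A finite weighted set spanning $\RP^d$ is $k$-magic if and only if its weights are equal and every $k+2$ of its points are independent.
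\end{cor}
\begin{proof}
A real set has the same flats over $\mathbb{R}$ as over $\mathbb{C}$, so Theorem \ref{thm-flats} applies.
In type (II), projecting $W$ from $k-1$ of its points would give a set spanning $\RP^2$ with no ordinary line.
The Sylvester--Gallai theorem says that no such finite set exists.
\end{proof}

\section{Conclusion}

Theorem \ref{thm-main} and Corollary \ref{cor-real} determine the $k$-magic sets in $\RP^d$ for all $1\leqslant k<d$.
Over the complex numbers, two questions are not answered here.

\begin{itemize}
\item Which sets in $\CP^d$ are magic with respect to hyperplanes?
Lemmas \ref{lem-projection}, \ref{lem-sum} and \ref{lem-detect} hold over any field, but our argument would need a complex replacement for Theorem \ref{thm-plane}.

\item Which Steiner systems occur as the set $W$ in Theorem \ref{thm-flats}(II)?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABKPR08}
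E.~Ackerman, K.~Buchin, C.~Knauer, R.~Pinchasi and G.~Rote,
``There are not too many magic configurations,''
\emph{Discrete Comput. Geom.}, vol.~39, pp.~3--16, 2008.

\bibitem{Bar98}
F.~Barthe,
``On a reverse form of the Brascamp--Lieb inequality,''
\emph{Invent. Math.}, vol.~134, pp.~335--361, 1998.

\bibitem{BDSW19}
A.~Basit, Z.~Dvir, S.~Saraf and C.~Wolf,
``On the number of ordinary lines determined by sets in complex space,''
\emph{Discrete Comput. Geom.}, vol.~61, pp.~778--808, 2019.

\bibitem{BP}
M.~de Borbon and D.~Panov,
``The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections,''
preprint.

\bibitem{DSW14}
Z.~Dvir, S.~Saraf and A.~Wigderson,
``Improved rank bounds for design matrices and a new proof of Kelly's theorem,''
\emph{Forum Math. Sigma}, vol.~2, e4, 2014.

\bibitem{EMY70}
J.~Edmonds, U.~S.~R. Murty and P.~Young,
``Equicardinal matroids and matroid designs,''
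in \emph{Proc. Second Chapel Hill Conference on Combinatorial Mathematics and Its Applications}, 1970, pp.~498--542.

\bibitem{For02}
J.~Forster,
``A linear lower bound on the unbounded error probabilistic communication complexity,''
\emph{J. Comput. System Sci.}, vol.~65, pp.~612--625, 2002.

\bibitem{Kel86}
L.~M. Kelly,
``A resolution of the Sylvester--Gallai problem of J.-P. Serre,''
\emph{Discrete Comput. Geom.}, vol.~1, pp.~101--104, 1986.

\bibitem{KL26}
M.~E. Kroeker and B.~Lund,
``Ordinary lines, point degrees, and matroid density,''
arXiv:2610.21415, 2026.

\bibitem{Mot51}
T.~Motzkin,
``The lines and planes connecting the points of a finite set,''
\emph{Trans. Amer. Math. Soc.}, vol.~70, pp.~451--464, 1951.

\bibitem{Mur71a}
U.~S.~R. Murty,
``How many magic configurations are there?''
\emph{Amer. Math. Monthly}, vol.~78, pp.~1000--1002, 1971.

\bibitem{Mur71b}
U.~S.~R. Murty,
``Equicardinal matroids,''
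\emph{J. Combin. Theory Ser. B}, vol.~11, pp.~120--126, 1971.

\bibitem{Oxl11}
J.~Oxley,
\emph{Matroid Theory}, 2nd ed. Oxford University Press, 2011.

\end{thebibliography}

\end{document}
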